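\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sx}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\allowdisplaybreaks

\begin{document}
\title{A short proof of convergence to equilibrium for a linearized
quantum Boltzmann equation at very low temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Escobedo and Tran proved that the linearised Boltzmann equation for the
quasiparticles of a very cold Bose gas is well posed, conserves energy, and
relaxes to equilibrium at the rate $t^{-1/2}$. We give a short, self-contained
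proof. One convolution estimate, applied at each fixed wave number, yields
existence, uniqueness and the rate, with no truncation and no bootstrap.
It also shows that the rate is sharp.
\end{abstract}

\noindent{\bf Keywords:} quantum Boltzmann equation, phonons, relaxation to
equilibrium, algebraic decay.

\section{Introduction}

Below the condensation temperature, the quasiparticles of a dilute Bose gas
interact by splitting and merging. In the spatially homogeneous case their
distribution $n(t,p)$, $p\in\RR^3$, obeys a quantum Boltzmann equation. Its
equilibrium at temperature $T$ is $n_0(p)=(e^{\omega(p)/k_BT}-1)^{-1}$, where
$\omega$ is the dispersion law. For $n=n_0+n_0(1+n_0)\Omega$, the terms of first
order in $\Omega$ give an equation of the form (cf.\ \cite{EPV})
\begin{equation}\label{eq3}
n_0(1+n_0)\frac{\partial\Omega}{\partial t}(t,p)
=-M(p)\Omega(t,p)+\int_{\RR^3}\Omega(t,p')W(p,p')\,dp'.
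\end{equation}

The collision frequency of this equation vanishes at $p=0$, and there is no
spectral gap. The same obstacle appears at large velocities for classical
particles with soft potentials, studied by H.~Grad \cite{Grad}, R.~Caflisch
\cite{Caf}, and S.~Ukai and K.~Asano \cite{UA}. It also appears for the phonons
of the Fermi--Pasta--Ulam chain. There J.~Lukkarinen and H.~Spohn \cite{LS}
showed that the decay of the energy current correlation is governed by the
collision frequency near zero. P.~Germain, J.~La and A.~Menegaki \cite{GLM}
later passed from a weighted dissipation inequality to pointwise decay by an
iterative scheme.

For \eqref{eq3} at very low temperature, the spectrum was studied by F.~Buot
\cite{Buot}. Well-posedness and an algebraic rate of relaxation are due to
M.~Escobedo and M.-B.~Tran \cite{ET}, and the coupling with the condensate is
treated in \cite{Esc}. Our aim is a simpler proof of the main theorem of
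\cite{ET}, for which we know of no proof other than the original one.

\subsection{The equation at very low temperature.}

In this regime one takes $\omega(p)=c|p|$, so that only parallel momenta
interact. We write
\[
p=p_0k\sigma,\qquad p_0=\frac{2k_BT}{c},\qquad k>0,\qquad \sigma\in\Sx^2,
\]
so that $n_0(1+n_0)=1/(4\sinh^2k)$, and we set
\begin{equation}\label{defG}
\phi(k)=\frac{k^2}{\sinh k},\qquad
\Gamma(k)=\sinh k\int_0^\infty\big(\phi(|k-y|)+\phi(k+y)\big)\phi(y)\,dy .
\end{equation}
With the physical constants absorbed in the unit of time, the model of
\cite{Buot,ET} is \eqref{eq3} with $M(p)=\Gamma(k)/(4\sinh^2k)$ and
\[
\int_{\RR^3}\Omega(p')W(p,p')\,dp'
=\int_0^\infty\frac{\phi(|k-k'|)-\phi(k+k')}{2\sinh k\,\sinh k'}\,
\Omega(p_0k'\sigma)\,k'^2\,dk'.
\]
All functions are real valued, and $\{Y_{\ell m}\}$ is an orthonormal basis of
real spherical harmonics. The relevant spaces are
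\[
\cH=L^2\Big(\RR^3,\frac{dp}{\sinh^2k}\Big),\quad
\cV=L^2(\RR^3,M\,dp),\quad
\cV'=L^2\Big(\RR^3,\frac{dp}{M\sinh^4k}\Big).
\]

\begin{proposition}\label{P1}
If $\sum c_{\ell m}^2<\infty$, the function
\begin{equation}\label{Theta}
\Theta(p)=|p|\sum_{\ell=0}^\infty\sum_{m=-\ell}^{\ell}c_{\ell m}Y_{\ell m}(\sigma)
\end{equation}
belongs to $\cH\cap\cV$ and is a stationary solution of \eqref{eq3}.
\end{proposition}

\begin{theorem}\label{T1}
Let $\Omega_0\in\cH$, and define $\Theta$ by \eqref{Theta} with
\begin{equation}\label{clm}
c_{\ell m}=\frac{120}{\pi^4p_0^5}\int_{\RR^3}
n_0(1+n_0)\,\Omega_0(p)\,|p|\,Y_{\ell m}(\sigma)\,dp .
\end{equation}
There is exactly one function $\Omega$ with
\begin{equation}\label{class3}
\begin{gathered}
\Omega\in L^\infty(0,\infty;\cH)\cap C([0,\infty);\cH),\\
\Omega-\Theta\in L^2(0,\infty;\cV),\qquad
\partial_t\Omega\in L^2(0,\infty;\cV'),
\end{gathered}
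\end{equation}
that solves \eqref{eq3}, divided by $n_0(1+n_0)$, in $L^2(0,\infty;\cV')$ and
satisfies
\begin{equation}\label{init3}
\lim_{t\to0}\big(\|\Omega(t)-\Omega_0\|_{\cV'}+\|\Omega(t)-\Omega_0\|_{\cH}\big)=0.
\end{equation}
The energy $\int_{\RR^3}n_0(1+n_0)\Omega(t,p)|p|\,dp$ is constant in time.
If moreover
\begin{equation}\label{cond3}
\int_{|p|<1}\frac{|\Omega_0(p)|^2}{|p|\sinh^2k}\,dp<\infty,
\end{equation}
then there is $C=C(\Omega_0)$ such that, for all $t>0$,
\begin{equation}\label{rate3}
\|\Omega(t)-\Theta\|_{\cH}\le\frac{C}{(1+t)^{1/2}}\|\Omega_0-\Theta\|_{\cH}.
\end{equation}
For $\Omega_0\ne\Theta$ one may take
$C=C_1+\|k^{-1/2}(\Omega_0-\Theta)\|_{\cH}/\|\Omega_0-\Theta\|_{\cH}$,
where $C_1$ is an absolute constant.
\end{theorem}

The direction $\sigma$ is only a parameter in \eqref{eq3}. On each ray, the
function $f=k\Omega/\sinh k$ solves
\begin{gather}
\partial_tf=Ef:=-\Gamma f+\cK f,\label{eq1}\\
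\cK f(k)=2\int_0^\infty K(k,k')f(k')\,dk',\qquad
K(k,k')=\big(\phi(|k-k'|)-\phi(k+k')\big)kk'.\nonumber
\end{gather}
We denote by $\|\cdot\|_2$, $\|\cdot\|_\Gamma$ and $\|\cdot\|_{\Gamma^{-1}}$ the
norms of $L^2=L^2(\RR_+)$, $L^2(\Gamma)=L^2(\RR_+,\Gamma\,dk)$ and
$L^2(\Gamma^{-1})=L^2(\RR_+,dk/\Gamma)$. We also put
\[
\langle u,v\rangle=\int_0^\infty uv\,dk,\qquad
\varphi_0=\frac{\phi}{\|\phi\|_2},\qquad
[u]^2=\sup_{\varepsilon>0}\frac1\varepsilon\int_0^\varepsilon u^2\,dk .
\]
Theorem \ref{T1} will follow from its one-dimensional version.

\begin{theorem}\label{T2}
There are absolute constants $C_*,C_0,C_1>0$ with the following properties. Let
$f_0\in L^2$, $c_0=\langle f_0,\varphi_0\rangle$ and $g_0=f_0-c_0\varphi_0$.

(i) There is exactly one function $f$ with
\begin{gather*}
f\in L^\infty(0,\infty;L^2)\cap C([0,\infty);L^2),\\
g:=f-c_0\varphi_0\in L^2(0,\infty;L^2(\Gamma)),\qquad
\partial_tf\in L^2(0,\infty;L^2(\Gamma^{-1})),
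\end{gather*}
that solves \eqref{eq1} in $L^2(0,\infty;L^2(\Gamma^{-1}))$ and satisfies
$\|f(t)-f_0\|_{\Gamma^{-1}}+\|f(t)-f_0\|_2\to0$ as $t\to0$. For all $t>0$ one has
$\langle f(t),\phi\rangle=\langle f_0,\phi\rangle$ and
\begin{gather}
\|f(t)\|_2^2+2C_*\int_0^\infty\|g(s)\|_\Gamma^2\,ds\le2\|f_0\|_2^2,\label{est1}\\
\|\partial_tf\|_{L^2(0,\infty;L^2(\Gamma^{-1}))}
\le(1+2C_0)\|g\|_{L^2(0,\infty;L^2(\Gamma))}.\label{est2}
\end{gather}

(ii) For all $t>0$,
\begin{equation}\label{rate1}
\|f(t)-c_0\varphi_0\|_2\le\frac{C_1\|g_0\|_2+[g_0]}{(1+t)^{1/2}} .
\end{equation}
If $I=\int_0^1f_0^2\,dk/k<\infty$, or if $f_0$ has a finite limit $a$ at $k=0$,
then $[g_0]<\infty$. In both cases, therefore,
$\|f(t)-c_0\varphi_0\|_2\le C(1+t)^{-1/2}\|g_0\|_2$ with $C=C(f_0)$.
\end{theorem}

\begin{remark}
These are Theorems 1.1 and 1.2 of \cite{ET}. Three points of the arXiv version,
to which we refer throughout, need correction.

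(a) The formula printed there for $c_{\ell m}$ lacks the factor $|p|$ and has a
different constant. It does not return $c_{\ell m}=1$ for the stationary datum
$|p|Y_{\ell m}$, whereas \eqref{clm} does.

(b) The constant $C$ of Theorem 1.2 is said there to depend on $I$ or $a$.
It cannot depend on these numbers alone; see Proposition \ref{sharp}(iii).

(c) Theorem 1.2 there also asserts that $f_0\ge0$ implies $f\ge0$. This is
false; see Remark \ref{pos}. The assertion is not part of Theorem 1.1.

Finally, that theorem has $f$ in place of $g$ on the right of \eqref{est2}. The
resulting bound is the same when $c_0=0$ and is infinite otherwise.
\end{remark}

The proof uses Duhamel's formula around $e^{-t\Gamma}$, a classical device
\cite{Grad,Caf,UA} that also appears in \cite[Lemma 4.1]{ET}. There the source
$\cK g$ is bounded by $\|g\|_2$, the very quantity to be estimated, and the rate
comes from two rounds of a bootstrap. Existence is proved separately, by
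truncation. We use instead the bound $|\cK g(k)|\le b\,k\|g\|_\Gamma$, whose right
side is square integrable in time by dissipation. Young's inequality in $t$ then
gives one estimate, Lemma \ref{key}, which does both jobs. With an exponential
weight it makes Duhamel's formula a contraction. Without the weight it shows that
$g(t)-e^{-t\Gamma}g_0$ belongs to $L^2(0,\infty;L^2)$, and the rate follows because
$\|g(t)\|_2$ is monotone.

Two ingredients are borrowed, and we prove both in full: Buot's
sum-of-squares identity, and the coercivity inequality of \cite[Lemma 2.3]{ET}.
As in \cite{ET}, the latter comes from compactness, so $C_*$ and $C_1$ are not
explicit.

Section \ref{S2} contains these two facts. Sections \ref{S3} and \ref{S4} prove
parts (i) and (ii) of Theorem \ref{T2}, and Section \ref{S5} integrates over
$\sigma$. The Appendix computes $\Gamma$. Remark \ref{pos} and Proposition
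\ref{sharp} are complements and are not used in the proofs of the theorems.

\section{The operator $E$}\label{S2}

By Lemma \ref{LG} in the Appendix,
\begin{equation}\label{G}
0\le\Gamma(k)-\frac{\pi^4k+k^5}{15}\le\frac{k^4}{3}.
\end{equation}
Hence $\Gamma(k)\ge k$, $\phi\in L^2(\Gamma)\cap L^2(\Gamma^{-1})$, and
\[
\mu^2:=\int_0^\infty\frac{k^2}{\Gamma}\,dk<\infty,\qquad
\int_0^\infty\frac{k^2}{\Gamma^2}\,dk<\infty .
\]
Since $0\le\phi\le\|\phi\|_\infty$, we have $|K(k,k')|\le\|\phi\|_\infty kk'$. The
Cauchy--Schwarz inequality gives, for $h\in L^2(\Gamma)$ and every $k>0$,
\begin{equation}\label{K}
|\cK h(k)|\le b\,k\,\|h\|_\Gamma,\qquad b=2\mu\|\phi\|_\infty .
\end{equation}
Consequently, with $C_0=b\mu/2$,
\begin{equation}\label{Ebd}
\|Eh\|_{\Gamma^{-1}}\le(1+2C_0)\|h\|_\Gamma .
\end{equation}
The form $\langle Eh,\tilde h\rangle$ is thus bounded on $L^2(\Gamma)$, and it is
symmetric because $K$ is. We write
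\[
D(h)=-\langle Eh,h\rangle=\|h\|_\Gamma^2-\langle\cK h,h\rangle .
\]

\begin{lemma}\label{form}
For $h\in L^2(\Gamma)$ and $u(k)=h(k)\sinh k/k$,
\begin{equation}\label{sos}
D(h)=\int_0^\infty\!\!\int_0^\infty\phi(x)\phi(y)\phi(x+y)
\big(u(x)+u(y)-u(x+y)\big)^2dx\,dy .
\end{equation}
Moreover $E\phi=0$, and $D(h)=0$ only if $h\in\RR\phi$.
\end{lemma}

\begin{proof}
Expand the square, and note that $\phi u=kh$ and $\phi u^2=h^2\sinh k$. The three
squared terms contribute
\[
\int_0^\infty h(k)^2\sinh k\Big(2\int_0^\infty\phi(y)\phi(k+y)\,dy
+\int_0^k\phi(y)\phi(k-y)\,dy\Big)dk=\|h\|_\Gamma^2 .
\]
The cross terms are therefore absolutely integrable, and they contribute
\[
2\iint\phi(k+k')kk'h(k)h(k')\,dk\,dk'
-4\iint_{k<k'}\phi(k'-k)kk'h(k)h(k')\,dk\,dk',
\]
which is $-\langle\cK h,h\rangle$. This proves \eqref{sos}.

For $h=\phi$ we have $u(k)=k$, so $D(\phi)=0$. Then
$\langle E\phi,h\rangle^2\le D(\phi)D(h)=0$ for all $h$, that is, $E\phi=0$.
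Conversely, if $D(h)=0$, the locally integrable function $u$ satisfies
$u(x+y)=u(x)+u(y)$ a.e. Applying $\partial_x\partial_y$ in the sense of
distributions gives $u''=0$. An additive affine function is linear, so
$h\in\RR\phi$.
\end{proof}

\begin{lemma}\label{coer}
There is $C_*>0$ such that $D(h)\ge C_*\|h\|_\Gamma^2$ for all $h\in L^2(\Gamma)$
with $\langle h,\phi\rangle=0$.
\end{lemma}

\begin{proof}
Otherwise there are $h_n$ with $\|h_n\|_\Gamma=1$, $\langle h_n,\phi\rangle=0$ and
$D(h_n)\to0$. Along a subsequence, $h_n\rightharpoonup h$ in $L^2(\Gamma)$, with
$\|h\|_\Gamma\le1$ and $\langle h,\phi\rangle=0$. By \eqref{K}, $\cK h_n\to\cK h$
pointwise and $|\cK h_n|\le bk\in L^2(\Gamma^{-1})$. So the convergence holds in
$L^2(\Gamma^{-1})$, and
\[
\langle\cK h,h\rangle=\lim\langle\cK h_n,h_n\rangle=\lim\big(1-D(h_n)\big)=1 .
\]
Thus $h\neq0$ and $D(h)=\|h\|_\Gamma^2-1\le0$. By Lemma \ref{form}, $h$ is a
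nonzero multiple of $\phi$, which contradicts $\langle h,\phi\rangle=0$.
\end{proof}

\section{Existence and uniqueness}\label{S3}

For $\lambda\ge0$, let $X_\lambda$ be the Hilbert space of functions $h(t,k)$ with
\[
\|h\|_{X_\lambda}^2=\int_0^\infty e^{-2\lambda t}\|h(t)\|_\Gamma^2\,dt<\infty,
\]
and define
\[
Rh(t,k)=\int_0^te^{-(t-s)\Gamma(k)}\,\cK h(s,k)\,ds .
\]

\begin{lemma}\label{key}
For $\lambda\ge0$, $h\in X_\lambda$ and $k>0$,
\begin{equation}\label{Y}
\int_0^\infty e^{-2\lambda t}|Rh(t,k)|^2\,dt
\le\frac{b^2k^2}{(\lambda+\Gamma(k))^2}\,\|h\|_{X_\lambda}^2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{K}, $e^{-\lambda t}|Rh(t,k)|$ is at most $bk$ times the convolution on
$\RR_+$ of $e^{-(\lambda+\Gamma(k))t}$ with $e^{-\lambda t}\|h(t)\|_\Gamma$. Apply
Young's inequality $L^1*L^2\subset L^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(i)]
\textit{Step 1: the fixed point.} Integrating \eqref{Y} against $\Gamma\,dk$
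shows that the norm of $R$ on $X_\lambda$ satisfies
\[
\|R\|^2\le b^2\int_0^\infty\frac{k^2\,\Gamma}{(\lambda+\Gamma)^2}\,dk .
\]
The integrand is at most $k^2/\Gamma$, so the integral tends to $0$ as
$\lambda\to\infty$. Fix $\lambda>0$ with $\|R\|<1$. Since
$\|e^{-t\Gamma}f_0\|_{X_\lambda}^2\le\frac12\|f_0\|_2^2$, the equation
\begin{equation}\label{duh}
f=e^{-t\Gamma}f_0+Rf
\end{equation}
has exactly one solution in $X_\lambda$, and $f_0\mapsto f$ is linear and bounded.

For fixed $k$, \eqref{duh} is the variation of constants formula for the scalar
equation $\partial_tf+\Gamma(k)f=\cK f$, whose source is locally integrable in $t$
by \eqref{K}. So, for $f\in X_\lambda$, \eqref{duh} is equivalent to
\begin{equation}\label{int}
f(t,k)=f_0(k)+\int_0^tEf(s,k)\,ds\qquad\text{a.e.}
\end{equation}
Any solution in the sense of the theorem lies in $X_\lambda$ and satisfies
\eqref{int}. This proves uniqueness. From now on $f$ is the representative for
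which \eqref{int} holds for all $t$.

\textit{Step 2: the estimates.} As $E\phi=0$, the function
$g=f-c_0\varphi_0\in X_\lambda$ satisfies \eqref{int} with datum $g_0$. Testing
against $\phi$ and using the symmetry of $E$, we get
$\langle g(t),\phi\rangle=\langle g_0,\phi\rangle=0$. This is the conservation law.
Next, for a.e.\ $k$,
\[
g(t,k)^2=g_0(k)^2+2\int_0^t(g\,Eg)(s,k)\,ds,
\]
and $g\,Eg\in L^1((0,\tau)\times\RR_+)$ for every $\tau>0$ by \eqref{Ebd}. Hence
$\sup_{t\le\tau}g(t,k)^2$ is integrable in $k$, and $g\in C([0,\infty);L^2)$ by
dominated convergence. Integration in $k$ gives
\[
\|g(t)\|_2^2+2\int_0^tD(g(s))\,ds=\|g_0\|_2^2 .
\]
By Lemma \ref{coer}, we conclude that
\begin{equation}\label{diss}
t\mapsto\|g(t)\|_2\ \text{ is nonincreasing},\qquad
2C_*\|g\|_{X_0}^2\le\|g_0\|_2^2 .
\end{equation}
Since $\|f(t)\|_2^2=c_0^2+\|g(t)\|_2^2\le\|f_0\|_2^2$, this gives \eqref{est1}.
Estimate \eqref{est2} follows from $\partial_tf=Eg$ and \eqref{Ebd}. Finally,
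$\|f(t)-f_0\|_{\Gamma^{-1}}\le\sqrt t\,\|\partial_tf\|_{L^2(0,\infty;L^2(\Gamma^{-1}))}$.
\end{proof}

\begin{remark}\label{pos}
The flow does not preserve positivity. On $(0,1)$ we have
$k\phi'/\phi=2-k\coth k>0$, so $K(k,k')<0$ when $k+k'<1$. Let $f_0$ and $\psi$ be
the indicator functions of $(0,\frac14)$ and $(\frac14,\frac12)$. Then
$E\psi\in L^2$, so
$\langle f(t),\psi\rangle=\int_0^t\langle f(s),E\psi\rangle\,ds$ has a continuous
integrand. At $s=0$ this integrand equals $\langle\cK f_0,\psi\rangle<0$. Hence
$\langle f(t),\psi\rangle<0$ for small $t>0$.
\end{remark}

\section{Rate of convergence}\label{S4}

We compare $g(t)$ with the explicit function $e^{-t\Gamma}g_0$.

\begin{lemma}\label{comp}
Let $\rho(s)^2=\int_s^\infty\|g(\tau)-e^{-\tau\Gamma}g_0\|_2^2\,d\tau$. Then
$\rho(0)\le B\|g_0\|_2$ with an absolute constant $B$, and for $0\le s<t$,
\begin{equation}\label{two}
\|g(t)\|_2\le\|e^{-s\Gamma}g_0\|_2+\frac{\rho(s)}{\sqrt{t-s}},\qquad
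\|e^{-t\Gamma}g_0\|_2\le\|g(s)\|_2+\frac{\rho(s)}{\sqrt{t-s}} .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{duh} for $g$, we have $g-e^{-t\Gamma}g_0=Rg$. Integrate \eqref{Y}, with
$\lambda=0$, against $dk$ and use \eqref{diss}:
\[
\rho(0)^2\le\frac{b^2}{2C_*}\Big(\int_0^\infty\frac{k^2}{\Gamma^2}\,dk\Big)\|g_0\|_2^2
=:B^2\|g_0\|_2^2 .
\]
At some time $\tau\in(s,t)$, the norms $\|g(\tau)\|_2$ and
$\|e^{-\tau\Gamma}g_0\|_2$ differ by at most $\rho(s)/\sqrt{t-s}$. Both are
nonincreasing in $\tau$, and \eqref{two} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(ii)]
Since $\Gamma(k)\ge k$,
\[
\|e^{-t\Gamma/2}g_0\|_2^2\le\int_0^\infty e^{-tk}g_0^2\,dk
=t\int_0^\infty e^{-t\varepsilon}\int_0^\varepsilon g_0^2\,dk\,d\varepsilon
\le\frac{[g_0]^2}{t}.
\]
The first inequality in \eqref{two}, with $s=t/2$, now gives
\[
\sqrt t\,\|g(t)\|_2\le[g_0]+\sqrt2\,B\|g_0\|_2 .
\]
Adding $\|g(t)\|_2\le\|g_0\|_2$, we obtain \eqref{rate1} with $C_1=1+\sqrt2B$.

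If $I<\infty$, then $[f_0]^2\le\max\{I,\|f_0\|_2^2\}$. If $f_0$ has a finite limit
at $0$, it is bounded near $0$, and again $[f_0]<\infty$. In both cases
$[g_0]\le[f_0]+|c_0|\,\|\varphi_0\|_\infty<\infty$.
\end{proof}

It is asked in \cite[Section 4]{ET} whether the rate and the conditions on $f_0$
are optimal. The second inequality in \eqref{two} answers both questions. Part
(ii) below confirms the heuristic of \cite[Remark 4.2]{ET}, and part (iii) is a
variant of \cite[Lemma 4.3]{ET}.

\begin{proposition}\label{sharp}
(i) $\|g(t)\|_2=O(t^{-1/2})$ as $t\to\infty$ if and only if $[f_0]<\infty$.

(ii) If $f_0(k)\to a$ as $k\to0$, then $t\|g(t)\|_2^2\to15a^2/(2\pi^4)$ as
$t\to\infty$.

(iii) No single constant $C$ gives $\|g(t)\|_2\le C(1+t)^{-1/2}\|g_0\|_2$ for all
$t>0$ and all data with $I=1$ and $a=0$.
\end{proposition}

\begin{proof}
By \eqref{G}, $\Gamma(k)\le7k$ for $k\le1$.

(i) Sufficiency was proved above. If $\|g(t)\|_2=O(t^{-1/2})$, then \eqref{two}
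with $s=t/2$ gives, for $t\ge1$,
$e^{-14}\int_0^{1/t}g_0^2\,dk\le\|e^{-t\Gamma}g_0\|_2^2=O(1/t)$. So $[g_0]$ and
$[f_0]$ are finite.

(ii) Here $g_0(k)\to a$ as well. Choose $\delta>0$ with $g_0$ bounded on
$(0,\delta)$. The region $k>\delta$ contributes an exponentially small amount to
$\|e^{-t\Gamma}g_0\|_2^2$. On $(0,\delta)$, the substitution $k=x/t$, dominated
convergence and \eqref{G} give $t\|e^{-t\Gamma}g_0\|_2^2\to L:=15a^2/(2\pi^4)$.
Take $s=\theta t$ in \eqref{two}, with $0<\theta<1$. Since $\rho(s)\to0$ as
$s\to\infty$, all limit points of $t\|g(t)\|_2^2$ lie in $[\theta L,L/\theta]$.
Let $\theta\to1$.

(iii) For $\varepsilon\le1/2$, take $f_0$ supported in $[\varepsilon,2\varepsilon]$,
orthogonal to $\phi$, and scaled so that $I=1$. Then \eqref{two} with
$s=1/\varepsilon$ and $t=2/\varepsilon$ gives
$\|g(1/\varepsilon)\|_2\ge(e^{-28}-B\sqrt\varepsilon)\|g_0\|_2$. Let
$\varepsilon\to0$.
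\end{proof}

\section{Proofs of Proposition \ref{P1} and Theorem \ref{T1}}\label{S5}

Put $f(k,\sigma)=k\,\Omega(p_0k\sigma)/\sinh k$. Since
$dp=p_0^3k^2\,dk\,d\sigma$,
\begin{equation}\label{iso}
\begin{gathered}
\|\Omega\|_{\cH}^2=p_0^3\int_{\Sx^2}\|f\|_2^2\,d\sigma,\qquad
\|\Omega\|_{\cV}^2=\frac{p_0^3}{4}\int_{\Sx^2}\|f\|_\Gamma^2\,d\sigma,\\
\|\Omega\|_{\cV'}^2=4p_0^3\int_{\Sx^2}\|f\|_{\Gamma^{-1}}^2\,d\sigma,
\end{gathered}
\end{equation}
and, for $Y\in L^2(\Sx^2)$,
\begin{equation}\label{mom}
\int_{\RR^3}n_0(1+n_0)\,\Omega\,|p|\,Y(\sigma)\,dp
=\frac{p_0^4}{4}\int_{\Sx^2}\langle f,\phi\rangle\,Y\,d\sigma .
\end{equation}

\begin{proof}[Proof of Proposition \ref{P1}]
The function $\Theta$ corresponds to
$f=p_0\phi(k)\sum c_{\ell m}Y_{\ell m}(\sigma)$. Use \eqref{iso} and $E\phi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $f_0(k,\sigma)$ correspond to $\Omega_0$, and let
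$c_0(\sigma)=\langle f_0(\cdot,\sigma),\varphi_0\rangle$. By \eqref{mom} and
$\|\phi\|_2^2=\pi^4/30$, the numbers \eqref{clm} are the coefficients of
$c_0/(p_0\|\phi\|_2)\in L^2(\Sx^2)$ in the basis $\{Y_{\ell m}\}$. So $\Theta$
corresponds to $c_0(\sigma)\varphi_0(k)$.

For a.e.\ $\sigma$, let $f(\cdot,\cdot,\sigma)$ be the solution of Theorem
\ref{T2} with datum $f_0(\cdot,\sigma)$. The solution map $L^2\to X_\lambda$ is
linear and bounded, so $f$ can be chosen jointly measurable. It defines a solution
$\Omega$ of \eqref{eq3}. Integrating \eqref{est1} and the square of \eqref{est2}
over $\sigma$ gives the three bounds in \eqref{class3}. Continuity in $\cH$
follows by dominated convergence, as
$\|f(t,\cdot,\sigma)\|_2\le\|f_0(\cdot,\sigma)\|_2$. Together with
$\|\Omega(t)-\Omega_0\|_{\cV'}\le\sqrt t\,\|\partial_t\Omega\|_{L^2(0,\infty;\cV')}$,
this gives \eqref{init3}. Conservation of energy follows from \eqref{mom} with
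$Y=1$.

For any other solution, Fubini's theorem shows that on a.e.\ ray the corresponding
$f$ lies in $X_\lambda$ and satisfies \eqref{int}. By Step 1 of Section \ref{S3},
it is the solution just constructed.

Finally, \eqref{cond3} implies $k^{-1/2}(\Omega_0-\Theta)\in\cH$, because
$k^{-1/2}\phi\in L^2$. On each ray, $[g_0]\le\|k^{-1/2}g_0\|_2$. Taking the
$L^2(\Sx^2)$ norm of \eqref{rate1}, we obtain
\[
(1+t)^{1/2}\|\Omega(t)-\Theta\|_{\cH}
\le C_1\|\Omega_0-\Theta\|_{\cH}+\|k^{-1/2}(\Omega_0-\Theta)\|_{\cH},
\]
which is \eqref{rate3}.
\end{proof}

\section{Appendix: the function $\Gamma$}

The behaviour of $\Gamma$ at $0$ and at infinity was found in \cite{Buot}. The
following identity gives both at once. Let $\nu(y)=\coth y-1=2/(e^{2y}-1)$. Then
$0<\nu(y)\le1/y$ and $\int_0^\infty y^3\nu\,dy=\pi^4/120$. An integration by parts
also gives $\|\phi\|_2^2=4\int_0^\infty y^3\nu\,dy=\pi^4/30$.

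\begin{lemma}\label{LG}
For $k>0$,
\[
\Gamma(k)=\frac{\pi^4k+k^5}{15}+4\int_0^ky^2(k-y)^2\nu(y)\,dy .
\]
In particular, \eqref{G} holds.
\end{lemma}

\begin{proof}
By \eqref{defG},
\[
\Gamma(k)=\sinh k\int_0^k\phi(y)\phi(k-y)\,dy
+2\sinh k\int_0^\infty\phi(y)\phi(k+y)\,dy .
\]
The addition formula for $\sinh$ gives
\[
\frac{\sinh k}{\sinh y\,\sinh(k-y)}=2+\nu(y)+\nu(k-y),\qquad
\frac{\sinh k}{\sinh y\,\sinh(k+y)}=\nu(y)-\nu(k+y).
\]
Therefore
\begin{align*}
\Gamma(k)&=\frac{k^5}{15}+2\int_0^ky^2(k-y)^2\nu\,dy
+2\int_0^\infty y^2(k+y)^2\nu\,dy-2\int_k^\infty y^2(k-y)^2\nu\,dy\\
&=\frac{k^5}{15}+4\int_0^ky^2(k-y)^2\nu\,dy+8k\int_0^\infty y^3\nu\,dy .
\end{align*}
This is the stated identity. Its last term lies between $0$ and
$4\int_0^ky(k-y)^2\,dy=k^4/3$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Buot} F.~A. Buot, On the relaxation rate spectrum of phonons,
\emph{J. Phys. C} 5 (1972), 5--14.

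\bibitem{Caf} R.~E. Caflisch, The Boltzmann equation with a soft potential.~I,
\emph{Comm. Math. Phys.} 74 (1980), 71--95.

\bibitem{Esc} M. Escobedo, On the linearized system of equations for the
condensate-normal fluid interaction at very low temperature, arXiv:2112.13788.

\bibitem{EPV} M. Escobedo, F. Pezzotti and M. Valle, Analytical approach to
relaxation dynamics of condensed Bose gases, arXiv:1008.0714.

\bibitem{ET} M. Escobedo and M.-B. Tran, Convergence to equilibrium of a
linearized quantum Boltzmann equation for bosons at very low temperature,
\emph{Kinet. Relat. Models} 8 (2015), 493--531; arXiv:1412.0978.

\bibitem{GLM} P. Germain, J. La and A. Menegaki, Stability of Rayleigh--Jeans
equilibria in the kinetic FPU equation, arXiv:2409.01507.

\bibitem{Grad} H. Grad, Asymptotic theory of the Boltzmann equation.~II, in
\emph{Rarefied Gas Dynamics}, Vol.~I, Academic Press, 1963, 26--59.

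\bibitem{LS} J. Lukkarinen and H. Spohn, Anomalous energy transport in the
FPU-$\beta$ chain, \emph{Comm. Pure Appl. Math.} 61 (2008), 1753--1786;
arXiv:0704.1607.

\bibitem{UA} S. Ukai and K. Asano, On the Cauchy problem of the Boltzmann
equation with a soft potential, \emph{Publ. Res. Inst. Math. Sci.} 18 (1982).

\end{thebibliography}
\end{document}
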